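# A short proof of length-spectrum rigidity for CAT(0) cube complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyrer and Fioravanti proved that ℓ¹-minimal, non-elementary actions on irreducible CAT(0) cube complexes with no free faces are determined by their ℓ¹ length functions, provided the complexes admit proper cocompact actions. We give a short proof that matches the halfspaces of the two complexes directly. It also gives a stronger theorem: properness is replaced by local finiteness, and "no free faces" by "no extremal vertices".

## 1. Introduction

Let a group Γ act by cubical automorphisms on a CAT(0) cube complex $X$ with its ℓ¹ metric $d$. The *length function* is $\ell_X(g)=\inf_{x\in X}d(x,gx)$. The action is *ℓ¹-minimal* if it preserves no proper nonempty convex subcomplex of the barycentric subdivision. It is *non-elementary* if it has no finite orbit in the visual compactification. A vertex is *extremal* [BFI] if some edge at that vertex spans a square with every other edge there.

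**Theorem 1.** *Let $X$ and $Y$ be irreducible, locally finite CAT(0) cube complexes with no extremal vertices and with cocompact automorphism groups. Let a group Γ act on both, ℓ¹-minimally and non-elementarily, with $\ell_X=\ell_Y$. Then there is a unique Γ-equivariant cubical isomorphism $X\to Y$.*

The actions of Γ need not be proper or cocompact. Section 7 treats variable edge lengths.

**Previous results.** Length-spectrum rigidity is due to Culler and Morgan for trees [CM], and to Charney and Margolis for two-dimensional right-angled Artin groups [ChM]. Beyrer and Fioravanti [BF1, Theorem A] proved Theorem 1 when $X$ and $Y$ have no free faces and admit properly discontinuous cocompact actions. In [BF2] they treated proper cocompact actions of hyperbolic groups on essential, hyperplane-essential complexes, building on [BF1]. For general actions with contracting elements, Wan, Xu and Yang [WXY] obtain a rough isometry between orbits. I know of no proof of [BF1, Theorem A] other than the original.

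Theorem 1 contains that theorem. A proper cocompact action has finite vertex stabilisers and finitely many orbits of edges, so it forces local finiteness. If an edge $e$ makes a vertex $v$ extremal, then every maximal cube at $v$ contains $e$. The facet of such a cube that contains $v$ but not $e$ is then a free face. Theorem 1 also covers the Davis complexes of irreducible right-angled Coxeter groups, which often have free faces.

**What is new.** The proof in [BF1] first builds a cross-ratio preserving boundary map, with the help of random walks. Its most technical part then shows that certain special vertices, the "OR medians", exist. Finally it constructs an isometry on those vertices and extends it layer by layer. We use no random walks, special vertices or extension procedure. There are three steps.

1. One induction (Lemma 4) shows that every hyperplane separates two boundary points that no transverse hyperplane separates. This is the main new ingredient.
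2. One limit formula (Lemma 7) identifies a boundary orbit of $X$ with one of $Y$. It also shows that their Gromov products differ by a term $u(z)+u(z')$.
3. For basepoints provided by step 1, a positivity argument gives $u=0$. This matches the halfspaces of $X$ with those of $Y$ (Proposition 10).

No result of [BF1], [BF2] or [BFI] is used, but several ideas are borrowed. Recovering cross ratios from lengths goes back to Otal [O]. Property (4) below comes from the "opposite points" of [BF1, BFI]. Recovering halfspaces from their boundary traces is the strategy of [BF2]. The positivity argument is modelled on the extremality of antipodal functions; see Biswas [B].

## 2. Background

We identify a complex with its vertex set and write $h^*$ for the complement of a halfspace $h$. A hyperplane *cuts* a set if both its sides meet the set. Two halfspaces $h,k$, or their hyperplanes, are *transverse* if $h\cap k$, $h\cap k^*$, $h^*\cap k$ and $h^*\cap k^*$ are all nonempty. An oriented edge from $h^*$ to $h$ *enters* $h$ and *leaves* $h^*$. Let $\partial h$ be the set of vertices of $h$ with a neighbour in $h^*$.

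Our complexes have bounded valence, so they are finite-dimensional. We use three standard facts; see [CS, §2] and [Hn, §2].

- **(S1)** The distance $d(p,q)$ counts the hyperplanes separating $p$ from $q$. Pairwise transverse hyperplanes are the hyperplanes of some cube. If $v\in\partial h\cap\partial k$ and $h\ne k$, then either $h^*\cap k^*=\emptyset$, or $h,k$ are transverse and the edges leaving them at $v$ span a square.
- **(S2)** The sets $h$ and $\partial h$ are convex, and the hyperplanes cutting $\partial h$ are those transverse to $h$. The hyperplanes separating a vertex $p$ from its nearest point in a convex set $C$ are those separating $p$ from $C$. In particular, if $p\notin h$, some edge at $p$ enters a halfspace containing $h$.
- **(S3)** (Sageev–Roller duality.) An isomorphism between the inclusion posets of halfspaces of two complexes that commutes with $*$ is induced by a unique cubical isomorphism.

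By Haglund [Hd], every automorphism has a fixed vertex or a combinatorial axis in the barycentric subdivision. Hence, for every $p$,
$$\ell(g)=\lim_{N\to\infty} d(p,g^Np)/N.$$

An action is *essential* if no orbit lies in a bounded neighbourhood of a halfspace. We use three results of Caprace and Sageev [CS]. They concern an action on a finite-dimensional complex with no fixed point in the visual compactification.

- *Essential core* (Proposition 3.5). The action is essential on some nonempty invariant convex subcomplex of the barycentric subdivision.
- *Flipping Lemma.* If the action is essential, then for each halfspace $h$ some $g$ satisfies $gh^*\subset h$, and hence also $g^{-1}h^*\subset h$.
- *Irreducibility Criterion.* If the action is essential and the complex is irreducible, there are two disjoint hyperplanes with no hyperplane transverse to both.

By the first result, the actions in Theorem 1 are essential. Sections 3 and 4 are written for $X$ and apply equally to $Y$.

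## 3. Regular points

Write $k\Subset h$ if $k\subsetneq h$ and no hyperplane cuts both $k$ and $h^*$. This is equivalent to $h^*\Subset k^*$, and it persists when $k$ shrinks or $h$ grows. Such pairs exist by the Irreducibility Criterion.

A *chain* is a sequence of halfspaces $a_0\Supset a_1\Supset\cdots$. Distances are finite, so each vertex lies in only finitely many $a_n$. Any given hyperplane therefore cuts $a_n^*$ for large $n$, and then does not cut $a_{n+1}$. Thus a chain selects one side of every hyperplane. This selection is a *regular point* ξ, a notion due to Fernós [F]. We write $\xi\in h$ if $a_n\subset h$ for large $n$. Chains defining distinct regular points are eventually disjoint.

For a vertex $p$ and vertices or regular points $x,y$, the *Gromov product* $(x|y)_p$ is the number of halfspaces containing $x$ and $y$ but not $p$. For vertices, $2(x|y)_p=d(p,x)+d(p,y)-d(x,y)$. For a regular point, $(\xi|\xi)_p=\infty$. If the edge $pp'$ enters $h$, then
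$$(x|y)_{p'}=(x|y)_p+1-\mathbf 1_h(x)-\mathbf 1_h(y).\tag{1}$$

**Lemma 2.** *Let $\xi\neq\eta$ be regular points with chains $(a_n)$ and $(b_n)$.*

(a) *Fix $p$. For large $n$, all vertices $x\in a_n$ and $y\in b_n$ satisfy $(x|y)_p=(\xi|\eta)_p$. In particular $(\xi|\eta)_p<\infty$.*

(b) *There is an edge path $(p_i)_{i\in\mathbb Z}$, with $(\xi|\eta)_{p_i}=0$ for all $i$, that enters exactly the halfspaces containing η but not ξ, each once. We call it a line from ξ to η.*

*Proof.* (a) Take $n$ so large that $\{p\}$, $a_{n-1}$ and $b_{n-1}$ are pairwise disjoint. Suppose a halfspace omits $p$ and meets both $a_n$ and $b_n$. Its hyperplane cuts $a_{n-1}^*$ and $b_{n-1}^*$, so it cuts neither $a_n$ nor $b_n$. Hence both products count the halfspaces that contain $a_n\cup b_n$ and omit $p$.

(b) Choose $p$ minimising $(\xi|\eta)_p$. By (S2) and (1), the minimum is $0$. The sets of hyperplanes separating $p$ from $b_n$ increase with $n$ and exhaust those separating $p$ from η. Joining the successive projections of $p$ to the $b_n$ therefore gives a geodesic ray from $p$ that crosses exactly these hyperplanes. Do the same for ξ. The two rays form the required path, and (1) shows that the product stays $0$ along it. ∎

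**Lemma 3.** (a) *For any halfspaces $h,k$ there is $g\in\Gamma$ with $gh\Subset k$.*

(b) *The orbit of any regular point has infinitely many points in every halfspace.*

*Proof.* (a) Take $a\Subset b$. Flipping gives $f,f'$ with $fb\subset b^*\subset a^*$ and $f'a^*\subset a$. So $t=f'f$ satisfies $tb\Subset b$. Some member of the chain $(t^nb)$ lies in $k$ or in $k^*$. Flipping if necessary, we find $g_1$ with $g_1b\subset k$. The chain $(t^{-n}b^*)$ likewise gives $g_2$ with $g_2b^*\subset h^*$. Then $g_1tg_2^{-1}h\subset g_1tb\Subset k$.

(b) If the orbit of ξ were finite, its stabiliser would have finite index and would act essentially and non-elementarily. It could then flip a halfspace containing ξ into its complement, which is absurd. So the orbit is infinite. Flipping maps its points in $h^*$ injectively to points in $h$, so infinitely many lie in $h$. ∎

## 4. The key lemma

Call a set of vertices *fat* if it contains a halfspace.

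**Lemma 4.** *Let $K$ be a finite set of halfspaces such that $\bigcap K$ is fat. If an edge contained in $Z=\bigcap_{k\in K}\partial k$ enters a halfspace $h$, then $h\cap\bigcap K$ is fat.*

*Proof.* We induct on $|K|$. The case $K=\emptyset$ is trivial. Since no vertex is extremal, the edge extends to a path $v_0,v_1,v_2,\dots$ whose consecutive edges are distinct and span no square. Let $v_{i-1}v_i$ enter $h_i$. By (S1), $h=h_1\supsetneq h_2\supsetneq\cdots$.

*Case 1: the path leaves $Z$.* Let $v_{i+1}$ be its first vertex outside $Z$, so $i\ge1$. Put $K'=\{k\in K: v_{i+1}\in\partial k\}\subsetneq K$. By induction, $h_{i+1}\cap\bigcap K'$ is fat.

Let $k\in K\setminus K'$. The edge $v_{i-1}v_i$ lies in $\partial k$, so $k$ is transverse to $h_i$. In particular $k\ne h_{i+1}^*$. The edges leaving $k$ and $h_{i+1}^*$ at $v_i$ span no square, because $v_{i+1}\notin\partial k$. So (S1) gives $h_{i+1}\subset k$. Hence the fat set $h_{i+1}\cap\bigcap K'$ lies in $h\cap\bigcap K$.

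*Case 2: the path stays in $Z$.* By Lemma 3(a), there are halfspaces $a\Subset a'\subset\bigcap K$. Fix a vertex $o\in a$. Let $H\le\operatorname{Aut}(X)$ be the subgroup preserving each member of $K$.

By cocompactness and local finiteness, $\operatorname{Aut}(X)$ has finitely many orbits of tuples $(v,k_1,\dots,k_{|K|})$ with $v\in\partial k_j$ for all $j$. Hence $H$ has finitely many orbits in $Z$. So $Z$ lies in a bounded neighbourhood of $Ho$. Since $d(v_n,h^*)\ge n$, some $g\in H$ has $go\in h$.

For $k\in K$, the hyperplane of $g^{-1}h$ is transverse to $k$. It therefore cuts $(a')^*\supset k^*$, and so does not cut $a$. Thus $ga\subset h$. Also $ga\subset\bigcap K$. ∎

**Corollary 5.** (a) *Any intersection of pairwise transverse halfspaces is fat.*

(b) *For each vertex $q$ and each vertex or regular point $z$, there is a halfspace $a$ with $(z|z')_q=0$ for all $z'\in a$.*

(c) *For each halfspace $h$ there are halfspaces $b\subset h^*$ and $b'\subset h$ such that no hyperplane transverse to $h$ cuts $b\cup b'$.*

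*Proof.* (a) Suppose $h_1,\dots,h_r$ are pairwise transverse. A cube with these hyperplanes has an edge in $\partial h_1\cap\dots\cap\partial h_{r-1}$ entering $h_r$. Apply Lemma 4 and induct on $r$.

(b) The halfspaces $k$ with $q\in\partial k$ and $z\notin k$ are pairwise transverse by (S1). Take $a$ inside their intersection. By (S2), any halfspace containing $z$ but not $q$ lies in one of the $k^*$, so it misses $a$.

(c) Let π be the nearest-point projection to $\partial h$. By (S2), $\pi(x)=\pi(x')$ exactly when no hyperplane transverse to $h$ separates $x$ from $x'$. Thus π maps any halfspace $a\Subset h$ to a single vertex $v$, and the fibre $\pi^{-1}(v)$ is fat.

Let $K$ consist of the halfspaces $k$ transverse to $h$ with $v\in\partial k$. Then $\pi^{-1}(v)\subset\bigcap K$. Equality holds: if $\pi(x)\neq v$, the first edge of a geodesic from $v$ to $\pi(x)$ leaves some $k\in K$, and then $x\notin k$.

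By (S1), the edge leaving $h$ at $v$ lies in $\partial k$ for every $k\in K$. Apply Lemma 4 to both orientations of this edge. It shows that $h^*\cap\pi^{-1}(v)$ and $h\cap\pi^{-1}(v)$ are both fat. ∎

Part (a) is a version of the sector lemmas in [Hn] and [BF1]. The use of a stabiliser in Case 2 is borrowed from there.

## 5. From lengths to Gromov products

Call $g$ *contracting* if $gh\Subset h$ for some halfspace $h$. Results like the next one are known [BF1, CW]. We include a direct proof, in the spirit of Yang's extension lemma [Y].

**Lemma 6.** *Some $t\in\Gamma$ is contracting on both $X$ and $Y$.*

*Proof.* In $Y$, choose halfspaces $b_1\Subset b_2^*$. By Lemma 3(a), choose $f_{ij}\in\Gamma$ with $f_{ij}b_j^*\Subset b_i$ for $i,j\in\{1,2\}$. Let $g\in\Gamma$ be arbitrary. The hyperplane of $gb_1$ does not cut both $b_1$ and $b_2$. So some $b_j$ lies in $gb_1^*$ or in $gb_1\subset gb_2^*$. Either way $gb_i\subset b_j^*$ for some $i,j$, and then $f_{ij}g$ is contracting on $Y$.

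It now suffices to find $g$ such that all four elements $f_{ij}g$ are contracting on $X$. Take regular points ξ and η of $X$ with $\eta\ne f_{ij}\xi$ for all $i,j$. Their chains contain halfspaces $a$ and $a'$, respectively, with $f_{ij}a\subset(a')^*$ for all $i,j$. Choose $g$ with $g(a')^*\Subset a$. Then $f_{ij}g(a')^*\Subset(a')^*$. ∎

Fix such a $t$, with $ta\Subset a$ in $X$ and $tb\Subset b$ in $Y$. The chains $a_n=t^na$ and $b_n=t^nb$ define regular points $\xi_X$ and $\xi_Y$.

A group is never the union of two proper subgroups. So by Lemma 3(b), given a regular point of $X$ and one of $Y$, some element of Γ moves both. Let $c$ move the points defined by $(t^{-n}a^*)$ and $(t^{-n}b^*)$. After replacing $a,b$ by $t^{-m}a,t^{-m}b$ with $m$ large, we have $ca^*\cap a^*=\emptyset$ and $cb^*\cap b^*=\emptyset$. The elements $s_n=t^nct^{-n}$ then satisfy
$$s_n^{\pm1}a_n^*\subset a_n,\qquad s_n^{\pm1}b_n^*\subset b_n.$$

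Fix a vertex $p\in X$. For $\alpha\in\Gamma$ and large $n$, no hyperplane separating $p$ from $\alpha^{-1}p$ cuts $a_n$. So $d(\alpha^{-1}p,x)-d(p,x)$ takes a constant value $B_X(\alpha)$ for $x\in a_n$.

**Lemma 7.** *For all $\alpha,\beta\in\Gamma$, the following holds in $\mathbb Z\cup\{+\infty\}$, and likewise in $Y$:*
$$\lim_{n\to\infty}\big[d(p,s_np)-\ell_X(\alpha s_n\beta^{-1})\big]=2(\alpha\xi_X|\beta\xi_X)_p-B_X(\alpha)-B_X(\beta).$$

*Proof.* Drop the subscript $X$. Let $n$ be large and put $g=\alpha s_n\beta^{-1}$. Then $gp\in\alpha a_n$ and $g^{-1}p\in\beta a_n$. Since $s_n\beta^{-1}p$ and $s_n^{-1}p$ lie in $a_n$,
$$d(p,gp)=d(\alpha^{-1}p,s_n\beta^{-1}p)=B(\alpha)+d(s_n^{-1}p,\beta^{-1}p)=B(\alpha)+B(\beta)+d(p,s_np).$$
It remains to show that $d(p,gp)-\ell(g)\to2(\alpha\xi|\beta\xi)_p$.

Suppose $\alpha\xi=\beta\xi$. From $2\ell(g)\le d(g^{-1}p,gp)$ we get $d(p,gp)-\ell(g)\ge(gp|g^{-1}p)_p$. This tends to infinity, because every halfspace containing $\alpha\xi$ eventually contains both $gp$ and $g^{-1}p$.

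Suppose $\alpha\xi\ne\beta\xi$. For large $n$, the halfspace $\alpha a_{n-1}$ misses $\{p\}\cup\beta a_n$. Since $g$ maps $\beta a_n^*$ into $\alpha a_n$, we have $g^ip\in\alpha a_n$ for all $i\ge1$.

Let $W_i$ be the set of hyperplanes separating $g^ip$ from $g^{i+1}p$. Those in $W_{-1}$ cut $\alpha a_{n-1}^*$, and those in $W_i$ with $i\geq1$ cut $\alpha a_n$. So $W_{-1}\cap W_i=\emptyset$ for $i\ge1$. Translating by powers of $g$ gives $W_i\cap W_j=\emptyset$ whenever $|i-j|\ge2$. Counting hyperplanes, we obtain
$$d(p,g^Np)=N|W_0|-2(N-1)|W_{-1}\cap W_0|.$$
Therefore $\ell(g)=d(p,gp)-2(gp|g^{-1}p)_p$, and Lemma 2(a) finishes the proof. ∎

**Proposition 8.** *The rule $\alpha\xi_X\mapsto\alpha\xi_Y$ is a well-defined equivariant bijection of orbits. Use it to regard the two orbits as one infinite Γ-set $A$. For any vertices $p\in X$ and $q\in Y$ there is a unique function $u=u_{p,q}\colon A\to\frac12\mathbb Z$ such that*
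$$(z|z')_q=(z|z')_p+u(z)+u(z')\qquad\text{for all distinct }z,z'\in A.\tag{2}$$

*Proof.* Apply Lemma 7 at $p$ and at $q$. Since $\ell_X=\ell_Y$, the two bracketed expressions differ by $d(q,s_nq)-d(p,s_np)$, which does not depend on α or β. Taking $\beta=1$ and an α that moves both $\xi_X$ and $\xi_Y$ shows that this difference has a finite limit $D$. Hence, for all α and β,
$$(\alpha\xi_Y|\beta\xi_Y)_q=(\alpha\xi_X|\beta\xi_X)_p+u(\alpha)+u(\beta),\qquad u=\tfrac14D+\tfrac12(B_Y-B_X).$$
The product of two regular points is infinite exactly when they coincide. This gives the bijection. Finally, the three equations (2) for three distinct points express each value of $2u$ as a signed sum of Gromov products. So $u(\alpha)$ depends only on $\alpha\xi_X$, lies in $\frac12\mathbb Z$, and is unique. ∎

## 6. Matching halfspaces

The *trace* $\hat h$ of a halfspace $h$ is the set of points of $A$ that lie in $h$. By Lemma 3(b), every trace is infinite. For $S\subset A$, let $\mathcal H_X(S)$ and $\mathcal H_Y(S)$ be the sets of halfspaces of $X$ and of $Y$ with trace $S$.

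**Lemma 9.** *In each complex:*

(a) *whether two halfspaces are transverse depends only on their traces;*

(b) *if $\hat h\subsetneq\hat k$, then $h\subset k$;*

(c) *each $\mathcal H(S)$ is finite and totally ordered by inclusion.*

*Proof.* By Corollary 5(a), two halfspaces are transverse exactly when all four intersections of their sides contain points of $A$. This gives (a).

If $\hat h\subset\hat k$, then $h$ and $k$ are not transverse, while $h\cap k$ and $h^*\cap k^*$ are nonempty. So $h\subset k$ or $k\subset h$. This gives (b) and the total order.

If $S$ is a trace, choose $y\ne y'$ in $S$ and $x\ne x'$ in $A\setminus S$. Then $|\mathcal H(S)|\le(y|y')_p+(x|x')_p<\infty$ for any vertex $p$. ∎

**Proposition 10.** *For every $S\subset A$, we have $|\mathcal H_X(S)|=|\mathcal H_Y(S)|$.*

*Proof.* By symmetry it suffices to prove "$\le$" when $\mathcal H_X(S)$ is nonempty. By Corollary 5(c) and Lemma 9(a), there are $x\in A\setminus S$ and $y\in S$ with this property:

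> $(*)$ No hyperplane of $X$ that separates $x$ from $y$ is transverse to a member of $\mathcal H_X(S)$.

Take lines $(p_i)$ in $X$ and $(q_i)$ in $Y$ from $x$ to $y$. Let $p_ip_{i+1}$ enter $h_i$, and let $q_iq_{i+1}$ enter $k_i$. By (1), advancing $q$ from $q_j$ to $q_{j+1}$ adds $\frac12-\mathbf 1_{k_j}$ to $u_{p,q}$. Advancing $p$ from $p_i$ to $p_{i+1}$ adds $\mathbf 1_{h_i}-\frac12$.

In particular, each step of $q$ lowers $u_{p,q}(y)\in\frac12\mathbb Z$ by $\frac12$. So we may reindex $(q_j)$ to make $u_{p_0,q_0}(y)=0$. Put $u_i=u_{p_i,q_i}$. Then
$$u_{i+1}-u_i=\mathbf 1_{h_i}-\mathbf 1_{k_i}\quad\text{on }A.\tag{3}$$
Hence $u_i(y)=0$ for all $i$. Since $(x|y)_{p_i}=(x|y)_{q_i}=0$, equation (2) also gives $u_i(x)=0$.

Suppose $h_i$ has trace $S$, and let $j\in\{i,i+1\}$. We claim that $u_j=0$. First,
$$(z|x)_{p_j}=0\ \text{ for }z\in S,\qquad (z|y)_{p_j}=0\ \text{ for }z\in A\setminus S.\tag{4}$$
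Indeed, suppose a halfspace $k$ contains $x$ and some $z\in S$, but not $p_j$. It omits $y$, because $(x|y)_{p_j}=0$. It is not $h_i$ or $h_i^*$, so it omits both $p_i$ and $p_{i+1}$. The four points $x,z,p_i,p_{i+1}$ now show that $k$ is transverse to $h_i$, contrary to $(*)$. The other half of (4) is symmetric.

Substituting (4) into (2) gives $u_j(z)=(z|x)_{q_j}$ for $z\in S$, and $u_j(z)=(z|y)_{q_j}$ otherwise. So $u_j\ge0$ on $A$. On the other hand, for each $z\in A$, Corollary 5(b) in $Y$ provides $z'\in A$ with $(z|z')_{q_j}=0$. Then (2) gives
$$u_j(z)+u_j(z')=-(z|z')_{p_j}\le0.$$
So $u_j=0$, as claimed.

By (3), $k_i$ has trace $S$ whenever $h_i$ does. Every member of $\mathcal H_X(S)$ is some $h_i$, and the $k_i$ are distinct. This proves the inequality. ∎

**Proof of Theorem 1.** For each $S$ there is a unique order-preserving bijection $\mathcal H_X(S)\to\mathcal H_Y(S)$. Together these form a bijection θ from the halfspaces of $X$ to those of $Y$. By Lemma 9(b), θ and its inverse preserve inclusion. By the uniqueness of the individual bijections, θ commutes with complementation and with Γ. So (S3) gives a Γ-equivariant cubical isomorphism $X\to Y$.

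Two such isomorphisms differ by an automorphism ψ of $X$ that commutes with Γ. Let $p$ be a vertex and put $p'=\psi p$. By Corollary 5(b), there is a halfspace $h$ with $d(p,x)=d(p,p')+d(p',x)$ for all $x\in h$. Shrink $h$ so that it omits $p$ and $p'$, and choose $g\in\Gamma$ with $g^{\pm1}h^*\subset h$. Taking $x=gp$ and then $x=g^{-1}p'$ gives
$$d(p,gp)=2d(p,p')+d(p',gp').$$
But $d(p',gp')=d(\psi p,\psi gp)=d(p,gp)$. So $p'=p$, and ψ is the identity. ∎

## 7. Variable edge lengths

As in [BF1], the theorem extends to cuboid complexes. Give the hyperplanes positive Γ-invariant weights, which serve as edge lengths. Replace the hypothesis $\ell_X=\ell_Y$ by equality of the weighted length functions. *Then there is a unique Γ-equivariant isometry $X\to Y$ of the weighted ℓ¹ metrics.*

To prove this, count hyperplanes with their weights. Lemmas 2–7 and Proposition 8 carry over for the points of $A$, with real values in place of integers and half-integers. The correction term in (1) is multiplied by the weight of $h$. The chains defining points of $A$ have infinite total weight, since each consists of translates of one halfspace.

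In Proposition 10, parametrise the lines by arclength as $p(s)$ and $q(s)$, and extend Gromov products affinely as the basepoint moves along an edge. Shift the parameter of $q$ so that $u_0(y)=0$. Away from vertices, (3) becomes
$$\tfrac{d}{ds}u_s=\mathbf 1_{h(s)}-\mathbf 1_{k(s)}.$$
Property (4) holds along the whole edge, since it holds at both ends. Corollary 5(b) also holds for $q$ inside an edge: apply it at the end on the opposite side from $z$, and use (1). So $u_s=0$ whenever $h(s)$ has trace $S$, and $k(s)$ has trace $S$ for all but finitely many such $s$.

By symmetry, $\mathcal H_X(S)$ and $\mathcal H_Y(S)$ have the same total weight $m(S)$. These two ordered families give two partitions of $[0,m(S)]$ into intervals. Subdivide both complexes parallel to their hyperplanes according to the common refinements. This is equivariant and does not change the metrics. Now θ can be defined as before and preserves weights, so it induces an equivariant isometry.

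For uniqueness, let ψ be an isometry of $X$ commuting with Γ, and let $p$ be a vertex. The point $p'=\psi p$ lies in some cell. Apply Corollary 5(b) at the vertex of that cell farthest from $p$, and shrink $h$ to miss $p$ and the cell. The same computation gives $p'=p$. Points are determined by their distances to the vertices, so ψ is the identity. ∎

## References

- [B] K. Biswas, *Quasi-metric antipodal spaces and maximal Gromov hyperbolic spaces*, arXiv:2109.03725.
- [BF1] J. Beyrer, E. Fioravanti, *Cross ratios on CAT(0) cube complexes and marked length-spectrum rigidity*, J. London Math. Soc. 104 (2021); arXiv:1903.02447.
- [BF2] J. Beyrer, E. Fioravanti, *Cross ratios and cubulations of hyperbolic groups*, Math. Ann. 384 (2022); arXiv:1810.08087.
- [BFI] J. Beyrer, E. Fioravanti, M. Incerti-Medici, *CAT(0) cube complexes are determined by their boundary cross ratio*, Groups Geom. Dyn. 15 (2021), 313–333.
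- [ChM] R. Charney, M. Margolis, *Length functions of 2-dimensional right-angled Artin groups*, Geom. Dedicata 166 (2013).
- [CM] M. Culler, J. Morgan, *Group actions on ℝ-trees*, Proc. London Math. Soc. 55 (1987), 571–604.
- [CS] P.-E. Caprace, M. Sageev, *Rank rigidity for CAT(0) cube complexes*, Geom. Funct. Anal. 21 (2011), 851–891.
- [CW] J. Cui, R. Wan, *A general construction of simultaneously hyperbolic elements*, arXiv:2505.09454.
- [F] T. Fernós, *The Furstenberg–Poisson boundary and CAT(0) cube complexes*, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1507.05511.
- [Hd] F. Haglund, *Isometries of CAT(0) cube complexes are semi-simple*, Ann. Math. Québec 47 (2023); arXiv:0705.3386.
- [Hn] M. Hagen, *Large facing tuples and a strengthened sector lemma*, Tunisian J. Math. 4 (2022), 55–86.
- [O] J.-P. Otal, *Sur la géométrie symplectique de l'espace des géodésiques d'une variété à courbure négative*, Rev. Mat. Iberoamericana 8 (1992).
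- [WXY] R. Wan, X. Xu, W. Yang, *Marked length spectrum rigidity in groups with contracting elements*, arXiv:2402.10165.
- [Y] W. Yang, *Statistically convex-cocompact actions of groups with contracting elements*, arXiv:1612.03648.
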